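# A short self-contained proof that the Henson graphs have finite big Ramsey degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Dobrinen's theorem that the universal homogeneous triangle-free graph has finite big Ramsey degrees. The proof quotes no partition theorem, not even Ramsey's. It uses no forcing, no envelopes and no induction on dimension. The idea is to read a variable word over the alphabet ω as a program in which the letter $i$ means "copy position $i$". The same method handles all the $K_k$-free Henson graphs.

## 1. Introduction

For $k\ge3$, let $\mathcal H_k$ be Henson's universal homogeneous $K_k$-free graph [12], with vertex set $\omega=\{0,1,2,\dots\}$. Copies and embeddings are always induced. We use only that $\mathcal H_k$ is $K_k$-free and contains a copy of every countable $K_k$-free graph.

**Theorem 1** (Dobrinen [9]). *For every $n\ge1$ there is a number $T(n)$ with the following property. Whenever the $n$-element subsets of $\mathcal H_3$ are coloured with finitely many colours, there is a copy of $\mathcal H_3$ whose $n$-element subsets receive at most $T(n)$ colours.*

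A colouring of the copies of a fixed $n$-vertex graph extends to all $n$-element sets. So every finite triangle-free graph has finite big Ramsey degree in $\mathcal H_3$, which is the main theorem of [9].

### Previous proofs

Komjáth and Rödl [15] treated vertices, and Sauer [17] treated edges. Dobrinen proved Theorem 1 using coding trees and forcing, and then extended it to all $\mathcal H_k$ [10]. Zucker [18] simplified and generalised her method. A proof of his theorem without forcing was derived from a Ramsey theorem for trees with a successor operation [2]. The exact degrees are characterised in [3]. Proofs in weak systems of arithmetic were given in [1], and recently by Liu and Patey [16] and by Cholak, Dobrinen and Towsner [8].

The simplest proof of Theorem 1 known to us is Hubička's [14]. It is short because it quotes the Carlson–Simpson theorem [7] for words with arbitrarily many parameters. With the usual proof of that theorem included, it has four stages:

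1. the Hales–Jewett theorem;
2. its infinite version, the Carlson–Simpson lemma;
3. an induction on the number of parameters, each step of which uses infinitely many applications of an infinite partition theorem;
4. an analysis of envelopes and embedding types, followed by one application of stage 3 for each type.

Ultrafilter proofs of such partition theorems are also known [4, 11]. The many-parameter version in [6] constructs an infinite coherent chain of idempotents.

### What is new

We replace all four stages by one standard lemma about two ultrafilters (Lemma 2) and one recursion (Proposition 3). Sections 2–4 are the whole proof. They assume only Zorn's lemma and the basic properties of the product of ultrafilters.

The new step is to let letters act as *pointers*. Lemma 2 says that it does not matter which constant is substituted for a variable. When the constants are pointers, any symbol that has already been written is available as a constant. One pair of ultrafilters therefore neutralises every repeated symbol, however many symbols have appeared. Only first appearances can affect the colour, and an $n$-element set sees boundedly many of them.

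Pointers can also copy blocks of unbounded length. Section 5 uses this to treat every $\mathcal H_k$, whereas the argument of [14] is given only for $k=3$. That section is not needed for Theorem 1.

Lemma 2 is the argument behind the ultrafilter proof of the Hales–Jewett theorem [4, 5, 13]. Proposition 3 is a statement of Carlson–Simpson type, and its novelty lies in the proof. The graph in Section 4 is Hubička's, and it builds on Sauer's passing numbers and Dobrinen's parallel 1's. Duplication of earlier levels also plays a role in [2]. Our proof uses the axiom of choice and does not aim at optimal bounds.

Throughout, $A^*$ is the set of finite words over $A$, including the empty word $\varnothing$. Positions are numbered from $0$, and $w(i)$ is the letter of $w$ in position $i$.

## 2. Two ultrafilters

Let $\beta S$ be the compact Hausdorff space of ultrafilters on a set $S$, with elements of $S$ identified with principal ultrafilters. If $q\in\beta S$ and $h$ is a function on $S$ with finite range, then $\lim_{u\to q}h(u)$ denotes the value that $h$ takes on a set in $q$. If $S$ is a semigroup, then so is $\beta S$, with the product defined by
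$$\lim_{u\to qr}h(u)=\lim_{u\to q}\ \lim_{u'\to r}h(uu').$$
For fixed $r$ the map $q\mapsto qr$ is continuous. A homomorphism $\sigma:S\to S'$ extends to a homomorphism $\beta S\to\beta S'$ by $\lim_{u\to\sigma(q)}h(u)=\lim_{u\to q}h(\sigma(u))$. These facts follow directly from the definitions; see [13].

We recall the Ellis–Numakura lemma: *every nonempty closed subsemigroup $K$ of $\beta S$ contains an idempotent.* By Zorn's lemma and compactness we may assume that $K$ is minimal. Take $e\in K$. Then $Ke$ is a closed subsemigroup of $K$, so $Ke=K$. Hence the closed subsemigroup $\{q\in K:qe=e\}$ is nonempty. It therefore equals $K$, and $ee=e$.

Let $x$ be a new symbol. Put $C=\omega^*$ and $W=(\omega\cup\{x\})^*$, both under concatenation, and regard $\beta C$ as a subsemigroup of $\beta W$. For $\gamma\in C$, let $\sigma_\gamma:W\to C$ be the homomorphism that replaces each $x$ by $\gamma$. It is the identity on $C$.

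**Lemma 2.** *There are $p\in\beta C$ and $v\in\beta W$ such that $v$-almost every word contains $x$, and*
$$vp=v,\qquad \sigma_\gamma(v)=p\quad\text{for all }\gamma\in C.$$

*Proof.* By Zorn's lemma and compactness, there is a minimal nonempty closed set $L\subseteq\beta C$ with $(\beta C)L\subseteq L$. It is a semigroup, so it contains an idempotent $p$.

If $q\in L$ is any idempotent, then $pq=p$. Indeed, minimality gives $(\beta C)q=L$, so $p=q'q$ for some $q'$, and $pq=q'qq=p$.

The set $(\beta W)xp$ is a closed subsemigroup of $\beta W$. Choose an idempotent $e=rxp$ in it, and put $v=pe=prxp$. Then $v$-almost every word contains $x$, and $vp=v$. Finally, $\sigma_\gamma(e)=\sigma_\gamma(r)\gamma p$ is an idempotent in $L$, so $\sigma_\gamma(v)=p\,\sigma_\gamma(e)=p$. ∎

## 3. Words as programs

Call the elements of $W$ *programs*. Let $A$ be any set, and let $w\in A^*$, $a\in A$ and $u\in W$. To form the word $w\cdot u[a]$, start with $w$ and execute the symbols of $u$ from left to right:

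- the symbol $x$ appends $a$;
- a number $i$ appends a copy of the letter in position $i$ of the current word, and does nothing if there is no such position.

For example, if $u=(0,x,1,3,9)$, then $\mathsf{ab}\cdot u[\mathsf c]=\mathsf{abacbc}$. For $u\in C$ the input $a$ is irrelevant, and we write $w\cdot u$. The following properties are immediate.

- **(P1)** $w\cdot(uu')[a]=(w\cdot u[a])\cdot u'[a]$.
- **(P2)** If $w(i)=a$, then $w\cdot u[a]=w\cdot\sigma_i(u)$.
- **(P3)** The word $w\cdot u[a]$ extends $w$. If $u$ contains $x$, its letters are exactly those of $w$ together with $a$.
- **(P4)** Running a program commutes with applying a map $A\to A'$ letter by letter.

A sequence of programs $u_0,u_1,\dots$ defines, for every alphabet $A$, a map $U:A^*\to A^*$ by
$$U(\varnothing)=\varnothing,\qquad U(ba)=U(b)\cdot u_{|b|}[a]\qquad(b\in A^*,\ a\in A).$$

**Proposition 3.** *Let $A$ and $R$ be finite sets, and let $f:A^*\to R$. There are programs $u_0,u_1,\dots$, each containing $x$, such that $f(U(b))$ depends only on the list of the distinct letters of $b$ in order of first appearance.*

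*Proof.* Take $p$ and $v$ from Lemma 2. For $g:A^*\to R$ and $a\in A$, define functions $Pg,\,T_ag:A^*\to R$ by
$$Pg(w)=\lim_{u\to p}g(w\cdot u),\qquad T_ag(w)=\lim_{u\to v}g(w\cdot u[a]).$$
From (P1) and $vp=v$ we get
$$T_aPg=T_ag.\tag{1}$$
From (P2) and $\sigma_i(v)=p$ we get
$$T_ag(w)=Pg(w)\quad\text{whenever $a$ occurs in $w$.}\tag{2}$$

Let $\mathcal F$ be the finite set of functions $T_{a_1}\cdots T_{a_l}f$ with $0\le l\le|A|$ and $a_1,\dots,a_l\in A$. Given $u_0,\dots,u_{m-1}$, choose $u_m$ containing $x$ so that
$$g(U(ba))=T_ag(U(b))=Pg(U(ba))\qquad\text{for all }b\in A^m,\ a\in A,\ g\in\mathcal F.\tag{3}$$
This is possible because each of these finitely many equations holds for $v$-almost every $u_m$. For the first equation this is the definition of $T_ag$. For the second it is the definition of $T_aPg$ together with (1).

Suppose that $a$ occurs in $b$. Then $a$ occurs in $U(b)$ by (P3). Also $b\ne\varnothing$, so the preceding instance of (3) gives $Pg(U(b))=g(U(b))$. Hence, by (3) and (2),
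$$g(U(ba))=T_ag(U(b))=Pg(U(b))=g(U(b))\qquad\text{for all }g\in\mathcal F.\tag{4}$$

Now evaluate $f(U(b))$ by deleting the letters of $b$ from right to left. By (4), deleting a letter that also occurs earlier leaves the current function $g$ unchanged. By (3), deleting the first occurrence of $a$ replaces $g$ by $T_ag$. There are at most $|A|$ replacements, so the function stays in $\mathcal F$. We obtain
$$f(U(b))=T_{a_1}\cdots T_{a_l}f(\varnothing),$$
where $a_1,\dots,a_l$ are the distinct letters of $b$ in order of first appearance. ∎

## 4. Proof of Theorem 1

**The host graph.** Define a graph $G$ on $\{0,1\}^*$. Words of equal length are not adjacent. Words $s,t$ with $|s|<|t|$ are adjacent if and only if
$$t(|s|)=1\quad\text{and there is no $i<|s|$ with }s(i)=t(i)=1.$$
If $s$ is adjacent to two longer words, both have a $1$ in position $|s|$, so they are not adjacent to each other. Thus $G$ is triangle-free and embeds in $\mathcal H_3$.

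It therefore suffices to take a finite colouring $\chi$ of the $n$-element subsets of $G$ and find a copy of $\mathcal H_3$ in $G$ with boundedly many colours.

**The colouring of words.** Let $A=\{0,1,\#\}^n$. View $w\in A^*$ as a matrix with $n$ rows, whose columns are the letters of $w$. Cut each row just before its first $\#$. If every row contains $\#$ and the $n$ resulting binary words are distinct, let $f(w)$ be the $\chi$-colour of that set of words. Otherwise let $f(w)$ be any fixed colour. Apply Proposition 3 to $f$ to obtain $U$.

**The copy.** Let $c_j:\omega\to\{0,1,\#\}$ be column $j$ of the adjacency matrix of $\mathcal H_3$, with $\#$ on the diagonal. Thus $c_j(j)=\#$, and $c_j(y)=1$ exactly when $y$ is adjacent to $j$.

Run the same programs on these columns. By (P3), the words $U(c_0c_1\cdots c_m)$ extend one another. Their union is an infinite matrix $M$ whose columns are the $c_j$, with repetitions. If $m_j$ is the position of the first occurrence of $c_j$, then $m_0<m_1<\cdots$.

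Let $\varphi(y)$ be row $y$ of $M$, cut just before its first $\#$. This is a binary word of length $m_y$. We check that $\varphi$ embeds $\mathcal H_3$ in $G$. For $y<z$ we have
$$\varphi(z)(|\varphi(y)|)=c_y(z).$$
If $y$ and $z$ are not adjacent, this entry is $0$, so their images are not adjacent. If they are adjacent, it is $1$. In that case no column $c_j$ has a $1$ in both rows $y$ and $z$, since $j,y,z$ would form a triangle. So their images are adjacent.

**Counting colours.** Let $Y=\{y_1<\dots<y_n\}\subseteq\omega$. Let $b_Y\in A^*$ be the matrix $c_0c_1\cdots c_{y_n}$ restricted to the rows in $Y$. By (P4), $U(b_Y)$ is the restriction of $U(c_0c_1\cdots c_{y_n})$ to these rows. Hence
$$\chi(\varphi[Y])=f(U(b_Y)).$$
By Proposition 3, this colour is determined by a repetition-free list of elements of $A$. There are fewer than $3\cdot(3^n)!$ such lists, so we may take $T(n)=3\cdot(3^n)!$. ∎

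## 5. All Henson graphs

**Theorem 4** (Dobrinen [10]). *For every $k\ge3$, Theorem 1 holds for $\mathcal H_k$, with a bound depending only on $n$ and $k$.*

### 5.1. Blocks as inputs

A *block* is a nonempty word. For a block $d$, define $w\cdot u[d]$ by letting $x$ append all of $d$. Properties (P1), (P3) and (P4) carry over. Property (P2) takes the following form. If every letter of $d$ occurs in $w$, choose $\gamma\in C$ of length $|d|$ with $w(\gamma(i))=d(i)$ for all $i<|d|$. Then $w\cdot u[d]=w\cdot\sigma_\gamma(u)$ for every $u$.

Given programs $u_0,u_1,\dots$ and blocks $d_0,\dots,d_{m-1}$, define the *outputs* by $w_0=\varnothing$ and $w_{j+1}=w_j\cdot u_j[d_j]$. The sequence of blocks is *admissible* if $|d_j|\le|w_j|+1$ for all $j$. The block $d_j$ is *old* if all its letters occur in $w_j$, and *new* otherwise. A *rule* is a map from $A^*$ to blocks over $A$. The block $d_j$ *follows* the rule $\rho$ if $d_j=\rho(w_j)$.

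**Proposition 5.** *Let $A,R,f$ be as in Proposition 3, let $\mathcal R$ be a finite set of rules, and let $N\in\omega$. There are programs $u_0,u_1,\dots$, each containing $x$, with the following property. If the new blocks of an admissible sequence $d_0,\dots,d_{m-1}$ follow, in order, rules $\rho_1,\dots,\rho_l\in\mathcal R$ with $l\le N$, then $f(w_m)$ depends only on $(\rho_1,\dots,\rho_l)$.*

*Proof.* Define $P$ and $T_d$ as before, and put $T_\rho g(w)=T_{\rho(w)}g(w)$. Equation (1) holds for blocks, and (2) holds when all letters of the block occur in $w$. Let $\mathcal F$ consist of the functions $T_{\rho_1}\cdots T_{\rho_l}f$ with $0\le l\le N$ and $\rho_i\in\mathcal R$.

Once $u_0,\dots,u_{m-1}$ are fixed, there are finitely many admissible sequences $d_0,\dots,d_m$. As in (3), choose $u_m$ containing $x$ so that
$$g(w_{m+1})=T_{d_m}g(w_m)=Pg(w_{m+1})$$
for all these sequences and all $g\in\mathcal F$.

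The first block is never old. So, as in (4), deleting an old final block leaves $g$ unchanged. Deleting a new final block that follows $\rho$ replaces $g$ by $T_\rho g$. Hence $f(w_m)=T_{\rho_1}\cdots T_{\rho_l}f(\varnothing)$. ∎

### 5.2. Proof of Theorem 4

**The host graph.** The vertices of $G_k$ are the pairs $(s,m)$, where $s$ is a nonempty word over $\{0,\dots,k-2\}$ and $m\ge1$. For $|s|<|t|$, join $(s,m)$ and $(t,m')$ if
$$m+|s|\le|t|\quad\text{and}\quad t(m+i)>\min(s(i),t(i))\ \text{ for all }i<|s|.$$
There are no other edges.

Suppose that $(s_1,m_1),\dots,(s_k,m_k)$ is a clique, with $|s_1|<\dots<|s_k|$. Put $i_0=0$ and $i_j=m_j+i_{j-1}$. By induction on $j$, we have $i_j<|s_l|$ and $s_l(i_j)\ge j$ whenever $j<l\le k$. This gives $s_k(i_{k-1})\ge k-1$, which is impossible. So $G_k$ is $K_k$-free, and it suffices to consider a finite colouring $\chi$ of its $n$-element subsets.

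**The colouring of words and the rules.** Let $A=\{0,\dots,k-2,\#\}^n$. In arithmetic expressions, $\#$ counts as $0$.

If the first maximal run of $\#$'s in a row starts at position $m$ and has length $\ell$, we *decode* the row as $(s,m)$, where $s$ consists of its first $\ell$ entries. If the rows of $w\in A^*$ decode to $n$ distinct vertices of $G_k$, let $f(w)$ be the $\chi$-colour of that set. Otherwise let $f(w)$ be any fixed colour.

Let $\mathcal R$ consist of the constant rules whose value is a single letter, together with rules $\rho_{r,I}$ for $1\le r\le n$ and $I\subseteq\{1,\dots,n\}\setminus\{r\}$. To form $\rho_{r,I}(w)$, replace each letter $a$ of $w$ by the letter $a'$ below, and then append the all-zero letter:
$$a'(i)=\begin{cases}\#&\text{if }i=r,\\ \min\bigl(k-2,\ 1+\min(a(r),a(i))\bigr)&\text{if }i\in I,\\ 0&\text{otherwise.}\end{cases}$$
Apply Proposition 5 with $N=|A|+n$.

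**Safe columns.** Call a column $c:\omega\to\omega\cup\{\#\}$ *safe* if
$$|Q|+\min_{z\in Q}c(z)<k\quad\text{for every nonempty clique $Q$ of }\mathcal H_k.$$
The zero column $\mathbf 0$ is safe. Taking $|Q|=1$ shows that the entries of a safe column are at most $k-2$. For a vertex $y$, put
$$c^y(z)=\begin{cases}1+\min(c(y),c(z))&\text{if $z$ is adjacent to $y$,}\\ 0&\text{otherwise.}\end{cases}$$

If $c$ is safe, then so is $c^y$. Indeed, if all of $Q$ is adjacent to $y$, the required inequality is the one for $c$ and $Q\cup\{y\}$. Otherwise the minimum of $c^y$ on $Q$ is $0$, and $|Q|<k$.

Let $c^{y\#}$ be $c^y$ with its entry $c^y(y)=0$ replaced by $\#$. This column is also safe when $c$ is. Note that $(c^y)^y=\mathbf 0^y$.

**The copy.** We feed blocks of safe columns to the programs. The first block is the single column $\mathbf 0$. Then, for $y=0,1,2,\dots$, we perform two steps.

1. Let $D$ be the set of columns in the current output. Feed the columns $c^y$, for $c\in D$, one at a time. Since $\mathbf 0\in D$ and $(c^y)^y=\mathbf 0^y$, the set of columns in the output is now closed under $c\mapsto c^y$.
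2. Let the output now be $e_0\cdots e_{\ell-1}$. Feed the single block $e_0^{y\#}\cdots e_{\ell-1}^{y\#}\,\mathbf 0$.

This sequence of blocks is admissible. Row $y$ first receives a $\#$ in step 2 for $y$. From then on it decodes to a fixed vertex $\varphi(y)=(s_y,m_y)$ of $G_k$. Here $s_y=e_0(y)\cdots e_{\ell-1}(y)$, and $m_y\ge\ell$ is the position where that block is first appended.

Let $y<z$. Then $m_y+|s_y|\le|s_z|$, and for $i<|s_y|$ we have $s_z(m_y+i)=e_i^y(z)$. This equals $1+\min(s_y(i),s_z(i))$ if $y$ and $z$ are adjacent, and $0$ otherwise. So $\varphi$ embeds $\mathcal H_k$ in $G_k$.

**Counting colours.** Let $Y=\{y_1<\dots<y_n\}$. Restrict to the rows in $Y$ all blocks fed up to and including step 2 for $y_n$. By (P4), this is an admissible sequence over $A$ whose final output has colour $\chi(\varphi[Y])$. Its blocks are of three kinds.

- **Single letters.** These follow constant rules, and at most $|A|$ of them are new.
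- **Blocks from step 2 for $y=y_r\in Y$.** There are $n$ of these. Each follows $\rho_{r,I}$ with $I=\{i:y_i\text{ is adjacent to }y_r\}$.
- **Blocks from step 2 for $y\notin Y$.** These are old. Indeed, $e_i^{y\#}$ agrees with $e_i^y$ on $Y$, and both $e_i^y$ and $\mathbf 0$ occur in the output after step 1.

By Proposition 5, the $n$-element subsets of $\varphi[\mathcal H_k]$ receive at most $\sum_{l=0}^N|\mathcal R|^l$ colours. This number depends only on $n$ and $k$. ∎
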